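# Sharp Interior Penalties for Summation-by-Parts Discretizations of Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, Crean and Hicken gave sufficient conditions for the energy stability of multidimensional summation-by-parts (SBP) discretizations of diffusion. We replace them by an elementwise condition that is also necessary when stability is required for all diffusion coefficients. We then determine the smallest admissible penalties of the second Bassi–Rebay (BR2) scheme and the symmetric interior penalty (SIPG) method on simplicial meshes in $d\ge2$ dimensions. For polynomial elements and piecewise constant coefficients, the sharp degree-independent BR2 parameter is $d$, rather than the number of faces $d+1$. For SIPG with area weights, the sharp constant at every degree is the squared norm of an explicit bidiagonal matrix. With equal weights, the usual factor $d+1$ is replaced at high degree by a sharp constant $c_d$, where $c_2=1.3859\ldots$, $1.6\le c_3<1.648$ and $c_d\sim\ln d$.

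## 1 Introduction

Summation-by-parts (SBP) operators reproduce integration by parts at the discrete level, and simultaneous approximation terms (SATs) couple them across elements. For diffusion, the SATs contain a penalty that must be large enough for stability. Any excess stiffens the discrete system, so one wants the smallest safe value.

Yan, Crean and Hicken [1, Theorem 2] found sufficient conditions on the penalties for the multidimensional operators of [2], and Worku and Zingg [3] extended the framework to further SATs. The argument in [1] divides the dissipation of an element among its faces and estimates each face separately. In the experiments of [1], the interface penalties remained stable after multiplication by factors between $0.25$ and $0.6$.

The explicit bounds for discontinuous Galerkin (DG) methods on simplices are also obtained face by face. The standard condition for BR2 is that its parameter exceed the number of faces [4, 5], and recent analyses of lifting-based schemes still use a face count [6]. For SIPG one adds up the single-face trace inequality of Warburton and Hesthaven [7]; see [8–10], and [11] for a refinement of that inequality. Optimal constants for the whole boundary are known on intervals and boxes [12, 13]. On other elements, sufficient penalties have been computed from local eigenvalue problems [14, 15] or from geometry-dependent estimates [16]. To our knowledge, the smallest admissible constants on simplices have not been determined.

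This paper makes the following contributions.

1. We give a local stability condition for dense SATs that follows from the condition in [1] and is necessary for stability with all coefficients (Theorem 1).
2. We find the exact condition on the BR2 weights for variable coefficients (Theorem 2). For piecewise constant coefficients, we show that the DG form of BR2 is stable on all simplicial meshes and at all degrees if and only if its parameter is at least $d$ (Theorem 3).
3. We find the exact SIPG thresholds on simplicial meshes for the two usual penalty formulas (Theorem 4). Below the constant-coefficient threshold, every SBP operator of the given degree is unstable for the Laplacian on some mesh.
4. We evaluate the threshold for the area weights of [1] in every degree and dimension (Theorem 5), and the high-degree limits of both thresholds (Theorem 6).

The thresholds are sharp over classes of meshes or coefficients. A single mesh with a single coefficient may tolerate a smaller penalty.

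Section 2 describes the discretization, and Section 3 contains the energy analysis. Section 4 treats BR2 and SIPG. The trace constants are evaluated in Section 5 and tabulated in Section 6, and Section 7 concludes.

## 2 Multidimensional SBP discretization of diffusion

### 2.1 Notation and operators

We consider $\partial_t\mathcal U=\nabla\cdot(\Lambda\nabla\mathcal U)$ on a bounded domain in $\mathbb R^d$, $d\ge2$, with homogeneous Dirichlet and Neumann conditions. The domain is divided into elements $\kappa$, any two of which share at most one face. The neighbor of $\kappa$ across the face $\gamma$ is denoted by $\nu$. We write $\mathbb P_p$ for the polynomials of total degree at most $p$.

Each element carries a diagonal-norm SBP operator of degree $p\ge1$, with nodes in the closed element, as in [1, 2]. The positive diagonal matrices $\mathsf H_\kappa$ and $\mathsf B_\gamma$ define cubatures of degree $2p-1$ on $\kappa$ and $2p$ on $\gamma$. The derivative matrices $\mathsf D_1,\dots,\mathsf D_d$ and the face extrapolation matrices $\mathsf R_{\gamma\kappa}$ are exact on $\mathbb P_p$, and
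$$
\mathsf H_\kappa\mathsf D_c+\mathsf D_c^T\mathsf H_\kappa=\sum_{\gamma\subset\partial\kappa}\mathsf R_{\gamma\kappa}^T\mathsf N_{c,\gamma}\mathsf B_\gamma\mathsf R_{\gamma\kappa}.
$$
The diagonal matrix $\mathsf N_{c,\gamma}$ holds component $c$ of the outward unit normal $n_\gamma$. We assume that $\mathsf R_{\gamma\kappa}$ and $\mathsf R_{\gamma\nu}$ have the same range $J_\gamma$. This holds for the operators used in [1], whose extrapolation matrices are onto.

The matrix $\Lambda_\kappa$ applies a symmetric positive-definite $d\times d$ tensor at each node. We consider two classes of coefficients. A *variable* coefficient has arbitrary nodal tensors, chosen independently on each element. A *piecewise constant* coefficient has one tensor per element. Put $\bar{\mathsf H}_\kappa=\mathsf I_d\otimes\mathsf H_\kappa$, let $\mathsf G_\kappa$ stack $\mathsf D_1,\dots,\mathsf D_d$, and define
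$$
\mathsf M_\kappa=\mathsf G_\kappa^T\bar{\mathsf H}_\kappa\Lambda_\kappa\mathsf G_\kappa,\qquad
\mathsf C_{\gamma\kappa}=\begin{bmatrix}\mathsf N_{1,\gamma}\mathsf R_{\gamma\kappa}&\cdots&\mathsf N_{d,\gamma}\mathsf R_{\gamma\kappa}\end{bmatrix},\qquad
\mathsf D_{\gamma\kappa}=\mathsf C_{\gamma\kappa}\Lambda_\kappa\mathsf G_\kappa .
$$
The nodal flux of a vector $u$ is $\sigma=\Lambda_\kappa\mathsf G_\kappa u$.

### 2.2 The discrete energy

We study the symmetric, adjoint-consistent SATs of [1, Section 4]. In the notation of that paper, put $\mathsf W_{\gamma\kappa}=-\Sigma^{(2)}_{\gamma\kappa}$, so that $\mathsf W_{\gamma\kappa}+\mathsf W_{\gamma\nu}=\mathsf B_\gamma$. Split the penalty into symmetric one-sided parts, $\Sigma^{(1)}_\gamma=\mathsf S_{\gamma\kappa}+\mathsf S_{\gamma\nu}$. On a Dirichlet face put $\mathsf W_{\gamma\kappa}=\mathsf B_\gamma$ and $\mathsf S_{\gamma\kappa}=\Sigma_\gamma^{\mathcal D}$. Sums over $\gamma$ will run over the faces of $\kappa$ that are not Neumann faces. Define
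$$
A_\kappa(u,z)=u^T\mathsf M_\kappa u-2\sum_\gamma z_\gamma^T\mathsf W_{\gamma\kappa}\mathsf D_{\gamma\kappa}u+\sum_\gamma z_\gamma^T\mathsf S_{\gamma\kappa}z_\gamma .\tag{1}
$$

Let $z_\kappa$ collect the jumps $\mathsf R_{\gamma\kappa}u_\kappa-\mathsf R_{\gamma\nu}u_\nu$, with the second term omitted on Dirichlet faces. The scheme is $\sum_\kappa v_\kappa^T\mathsf H_\kappa\dot u_\kappa=-A(u_h,v_h)$ for all $v_h$, where $A$ is the symmetric bilinear form with
$$
A(u_h,u_h)=\sum_\kappa A_\kappa(u_\kappa,z_\kappa)+\sum_{\gamma\text{ interior}}s_\gamma^T\Sigma_\gamma^{(4)}s_\gamma,
\qquad s_\gamma=\mathsf D_{\gamma\kappa}u_\kappa+\mathsf D_{\gamma\nu}u_\nu .\tag{2}
$$
This is the face-based form of [1], regrouped by elements. We assume $\Sigma^{(4)}_\gamma\succeq0$.

The scheme is *stable* if the $\mathsf H$-norm of every solution is nonincreasing, that is, if $A$ is positive semidefinite. Otherwise it has an exponentially growing solution, because $A$ is symmetric.

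### 2.3 Operators on simplices

On a conforming simplicial mesh, the operators are affine images of one reference operator with $N$ nodes, and the face cubatures are symmetric. Let $\zeta_0,\dots,\zeta_d$ be the barycentric coordinates, and identify the face $F_i=\{\zeta_i=0\}$ with its index. The following quadratic forms on $\mathbb R^N$ do not depend on the element:
$$
\|\phi\|^2=\frac{\phi^T\mathsf H_\kappa\phi}{|\kappa|},\qquad
b_\gamma(\phi)=\frac{d}{|\gamma|}\,\phi^T\mathsf R_{\gamma\kappa}^T\mathsf B_\gamma\mathsf R_{\gamma\kappa}\phi,\qquad
\beta_\gamma(\phi)=\min_{\mathsf R_{\gamma\kappa}r=\mathsf R_{\gamma\kappa}\phi}\|r\|^2 .
$$
For a subspace $V\subset\mathbb R^N$ and $1\le m\le d+1$, define the $m$-face trace constant
$$
\rho_m(V)=\max_{|I|=m}\ \max_{0\ne\phi\in V}\frac{\sum_{i\in I}b_i(\phi)}{\|\phi\|^2}.
$$
Let $\mu^{(m)}_{k,d}$ be the same quantity for $\mathbb P_k$ with exact integrals. By the accuracy of the cubatures, $\rho_m(\mathbb P_{p-1})=\mu^{(m)}_{p-1,d}$ for every operator. The theorem of Warburton and Hesthaven [7] states that
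$$
\mu^{(1)}_{k,d}=(k+1)(k+d).\tag{3}
$$

We call an operator *polynomial* if there is a linear map $\Pi:\mathbb R^N\to\mathbb P_p$, reproducing $\mathbb P_p$, such that $\mathsf D_cu$ and $\mathsf R_{\gamma\kappa}u$ are the values of $\partial_c\Pi u$ at the nodes and of $\Pi u$ at the face nodes. The SBP-$\Omega$ operators of [1] are polynomial, with $\Pi$ the interpolant.

A second example takes $\mathsf H_\kappa$ exact to degree $2p$ and $\Pi$ the $\mathsf H_\kappa$-orthogonal projection (compare [17]). We call this the *DG operator*. For piecewise constant coefficients, its BR2 and SIPG forms are the usual exactly integrated DG forms evaluated at $\Pi u$. Since $\|\Pi\phi\|\le\|\phi\|$, it satisfies $\rho_m(\mathbb R^N)=\mu^{(m)}_{p,d}$.

## 3 Energy analysis

The following theorem treats all faces of an element together. We write $\mathsf M_\kappa^+$ for the pseudoinverse.

**Theorem 1.**

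*(a) The scheme is stable if, on every element,*
$$
\sum_\gamma z_\gamma^T\mathsf S_{\gamma\kappa}z_\gamma\ \ge\ y^T\mathsf M_\kappa^+y,\qquad
y=\sum_\gamma\mathsf D_{\gamma\kappa}^T\mathsf W_{\gamma\kappa}z_\gamma,\qquad\text{for all }z_\gamma\in J_\gamma.\tag{4}
$$

*(b) Fix a mesh and one of the two coefficient classes. Suppose that $\mathsf W_{\gamma\kappa}$ and $\Sigma_\gamma^{(4)}$ do not depend on the coefficient, and that $\mathsf S_{\gamma\kappa}$ is a positively homogeneous function of degree one of $\Lambda_\kappa$. Then the scheme is stable for every coefficient in the class if and only if*
$$A_\kappa(u,z)\ge0$$
*for every $\kappa$, every admissible $\Lambda_\kappa$, every $u$, and all $z_\gamma\in J_\gamma$ with $z_\gamma=\mathsf R_{\gamma\kappa}u$ on Dirichlet faces. On an element without Dirichlet faces, this condition is exactly (4).*

*Proof.* The vector $y$ lies in the range of $\mathsf G_\kappa^T$, which is the range of $\mathsf M_\kappa$. Hence $\min_u(u^T\mathsf M_\kappa u-2y^Tu)=-y^T\mathsf M_\kappa^+y$. Thus (4) says that $A_\kappa(u,z)\ge0$ for all $u$ and all $z_\gamma\in J_\gamma$. Part (a) and the sufficiency in (b) now follow from (2).

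For necessity, fix $\kappa$, $\Lambda_\kappa$, $u$ and $z$. Set $u_\kappa=u$, and choose $u_\nu$ on each neighbor so that $\mathsf R_{\gamma\nu}u_\nu=\mathsf R_{\gamma\kappa}u-z_\gamma$. Take the coefficient to be $t\Lambda_\kappa$ on $\kappa$ and $t^2\mathsf I$ elsewhere. Then $0\le A(u_h,u_h)=tA_\kappa(u,z)+O(t^2)$. Divide by $t$ and let $t\downarrow0$. ∎

*Remark 1.* The hypothesis of [1, Theorem 2] is that the penalty can be split so that
$$
\mathsf S_{\gamma\kappa}\succeq\alpha_{\gamma\kappa}^{-1}\mathsf W_{\gamma\kappa}\mathsf C_{\gamma\kappa}\Lambda_\kappa\bar{\mathsf H}_\kappa^{-1}\mathsf C_{\gamma\kappa}^T\mathsf W_{\gamma\kappa},\qquad\sum_\gamma\alpha_{\gamma\kappa}\le1 .
$$
Young's inequality then bounds each cross term in (1) by $\alpha_{\gamma\kappa}u^T\mathsf M_\kappa u+z_\gamma^T\mathsf S_{\gamma\kappa}z_\gamma$, so (4) holds. Theorem 1 therefore contains that result.

From now on we make the central choice of [1, Section 5]. We take $\Sigma^{(4)}_\gamma=0$, with $\mathsf W_{\gamma\kappa}=\frac12\mathsf B_\gamma$ and $\mathsf S_{\gamma\kappa}=\frac14\mathsf T_{\gamma\kappa}$ on interior faces, and $\mathsf S_{\gamma\kappa}=\mathsf T_{\gamma\kappa}$ on Dirichlet faces. Minimizing (1) over $z$ first shows that (4) is equivalent to
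$$
\sum_\gamma\Phi_\gamma(u)\le u^T\mathsf M_\kappa u\quad\text{for all }u,\qquad
\Phi_\gamma(u):=\sup_{z\in J_\gamma}\bigl(2z^T\mathsf B_\gamma\mathsf D_{\gamma\kappa}u-z^T\mathsf T_{\gamma\kappa}z\bigr).\tag{5}
$$
For SIPG, the sufficiency of conditions of this type is the basis of [14, 15].

*Remark 2.* Suppose that (5) holds, and multiply the penalty by $1+\varepsilon$. Applying $A_\kappa(u,z)\ge0$ to rescaled jumps shows that the new form is at least $1-(1+\varepsilon)^{-1/2}$ times the sum of its volume and penalty terms. Hence the schemes below are uniformly coercive in that seminorm as soon as their thresholds are exceeded.

## 4 Sharp forms of existing methods

### 4.1 The penalties and two families of meshes

The BR2 penalty of [1], with weights $\alpha_{\gamma\kappa}>0$, is
$$
\mathsf T_{\gamma\kappa}=\alpha_{\gamma\kappa}^{-1}\mathsf B_\gamma\mathsf C_{\gamma\kappa}\Lambda_\kappa\bar{\mathsf H}_\kappa^{-1}\mathsf C_{\gamma\kappa}^T\mathsf B_\gamma .
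$$
The usual BR2 parameter $\eta$ corresponds to $\alpha_{\gamma\kappa}=1/\eta$.

For SIPG on simplices, let $\lambda_\kappa$ be the largest eigenvalue of $\Lambda_\kappa$, let $\rho>0$, and put $\mathsf T_{\gamma\kappa}=\tau_{\gamma\kappa}\mathsf B_\gamma$. We consider two rules, and attach an integer $m$ to each:
$$
\tau_{\gamma\kappa}=\rho\,\frac{\lambda_\kappa|\partial\kappa|}{2d|\kappa|}\quad(\text{perimeter rule, }m=2),\qquad
\tau_{\gamma\kappa}=\rho\,\frac{\lambda_\kappa|\gamma|}{d|\kappa|}\quad(\text{face rule, }m=d+1).
$$
Call an element *interior* if it has no boundary face. On such elements, the area weights used in [1] give the perimeter rule, and equal weights give the face rule. For an operator with the symmetries of the simplex, the constant in [1] is $\rho=m\rho_1(\mathbb R^N)$ in both cases.

Put $\theta_\gamma=2|\gamma|/|\partial\kappa|$ for the perimeter rule and $\theta_\gamma=1$ for the face rule. On a simplex we have $\mathsf D_{\gamma\kappa}u=\mathsf R_{\gamma\kappa}(n_\gamma\cdot\sigma)\in J_\gamma$, so
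$$
\Phi_\gamma(u)=\frac{|\kappa|\theta_\gamma}{\rho\lambda_\kappa}\,b_\gamma(n_\gamma\cdot\sigma)\qquad\text{for SIPG},\tag{6}
$$
$$
\Phi_\gamma(u)=\frac{|\kappa|\alpha_{\gamma\kappa}}{n_\gamma^T\Lambda n_\gamma}\,\beta_\gamma(n_\gamma\cdot\sigma)\qquad\text{for BR2 with }\Lambda\text{ constant on }\kappa.\tag{7}
$$
To obtain (7), substitute $r=\mathsf H_\kappa^{-1}\mathsf R_{\gamma\kappa}^T\mathsf B_\gamma z$. As $z$ ranges over $J_\gamma$, this vector ranges over the $\mathsf H_\kappa$-orthogonal complement of $\ker\mathsf R_{\gamma\kappa}$. The squared norm of the projection of $\phi$ onto that complement is $\beta_\gamma(\phi)$.

Both penalties are continuous in $\Lambda_\kappa$. Hence, if (5) holds throughout a coefficient class, it also holds for semidefinite limits of that class.

To prove necessity for the Laplacian we use flat elements. Let $v_1,\dots,v_d$ span a $(d-1)$-simplex in $\{x_d=0\}$ with centroid at the origin. The *cap* has the additional vertex $v_0=\varepsilon e_d$, and the *wedge* has $v_0=v_1+\varepsilon e_d$. We call all faces of the cap, and the faces $F_0,F_1$ of the wedge, *broad*. Their normals tend to $\pm e_d$ as $\varepsilon\to0$. The other faces of the wedge have area $O(\varepsilon)$, so $2|\gamma|/|\partial\kappa|\to1$ on its broad faces.

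**Lemma 1.** *Take any operator of degree $p$, and suppose that the scheme with $\Lambda=\mathsf I$ is stable on every simplicial mesh. For SIPG this implies $\rho\ge\mu^{(m)}_{p-1,d}$. For BR2 with parameter $\eta$ it implies $\sum_{i=0}^d\beta_i(q)\le\eta\|q\|^2$ for all $q\in\mathbb P_{p-1}$.*

*Proof.* Let $\kappa$ be the wedge for the perimeter rule and the cap otherwise. Attach to $F_0$ the simplex with apex $-e_d$, and to every other broad face the simplex with apex $e_d$. For small $\varepsilon$ this is a conforming mesh. The neighbors of $\kappa$ converge to nondegenerate simplices, so the coefficients of their forms $A_\nu$ stay bounded.

The element $\kappa$ is the image of a fixed simplex under $x_d\mapsto\varepsilon x_d$. Given $q\in\mathbb P_{p-1}$ on the fixed simplex, choose $U\in\mathbb P_p$ with $\partial_dU=q$. Let $u_\kappa$ hold the values of $\varepsilon U(x_1,\dots,x_{d-1},x_d/\varepsilon)$. Then $\sigma=qe_d+O(\varepsilon)$ and $u_\kappa^T\mathsf M_\kappa u_\kappa=|\kappa|(\|q\|^2+o(1))$.

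On each broad face choose the jump that minimizes $A_\kappa$. It is $O(\varepsilon)$, because $\mathsf T_{\gamma\kappa}$ is bounded below on $J_\gamma$ by a positive multiple of $\varepsilon^{-1}$. These jumps can be realized by neighbor values $u_\nu=O(\varepsilon)$, and then every $A_\nu$ is $O(\varepsilon^2)$. The remaining faces of the wedge are boundary faces. They also contribute $O(\varepsilon^2)$, since there $\mathsf B_\gamma=O(\varepsilon)$, $z_\gamma=O(\varepsilon)$ and $\tau_{\gamma\kappa}=O(\varepsilon^{-1})$.

As $|\kappa|$ is proportional to $\varepsilon$, formulas (6) and (7) show that $A(u_h,u_h)/|\kappa|$ tends to
$$
\|q\|^2-\rho^{-1}\sum_{i=0}^{m-1}b_i(q)\qquad\text{or}\qquad\|q\|^2-\eta^{-1}\sum_{i=0}^d\beta_i(q),
$$
respectively. Stability makes this limit nonnegative. ∎

### 4.2 The second scheme of Bassi and Rebay (BR2)

We say that a face $\gamma$ *sees* node $i$ if column $i$ of $\mathsf R_{\gamma\kappa}$ is nonzero. The next theorem applies to elements of any shape.

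**Theorem 2.** *BR2 is stable for all variable coefficients if*
$$
\sum_{\gamma\text{ sees }i}\alpha_{\gamma\kappa}\le1\tag{8}
$$
*at every node $i$ of every element. Conversely, on any fixed mesh, stability for all variable coefficients implies (8) on every element that has planar faces and no Dirichlet face.*

*Proof.* Let $\sigma^\gamma$ be $\sigma$ set to zero at the nodes that $\gamma$ does not see. Then $\mathsf D_{\gamma\kappa}u=\mathsf C_{\gamma\kappa}\sigma^\gamma$, and Young's inequality gives
$$\Phi_\gamma(u)\le\alpha_{\gamma\kappa}(\sigma^\gamma)^T\bar{\mathsf H}_\kappa\Lambda_\kappa^{-1}\sigma^\gamma .$$
The matrix $\bar{\mathsf H}_\kappa\Lambda_\kappa^{-1}$ acts node by node, and $u^T\mathsf M_\kappa u=\sigma^T\bar{\mathsf H}_\kappa\Lambda_\kappa^{-1}\sigma$. Summing over $\gamma$ and using (8) gives (5).

Conversely, (5) holds by Theorem 1(b). Choose a unit vector $\xi$ parallel to no face. Take the tensor $\xi\xi^T$ at node $i$ and zero at the other nodes, and let $u$ hold the values of $\xi\cdot x$. With $h=(\mathsf H_\kappa)_{ii}$ we have
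$$
u^T\mathsf M_\kappa u=h,\qquad g_\gamma:=\mathsf D_{\gamma\kappa}u=(n_\gamma\cdot\xi)\mathsf R_{\gamma\kappa}e_i,\qquad
\mathsf T_{\gamma\kappa}=\frac{\mathsf B_\gamma g_\gamma g_\gamma^T\mathsf B_\gamma}{\alpha_{\gamma\kappa}h}.
$$
Hence $\Phi_\gamma(u)=\alpha_{\gamma\kappa}h$ if $\gamma$ sees $i$, and $\Phi_\gamma(u)=0$ otherwise. So (5) gives (8). ∎

*Remark 3.* With equal weights, the threshold is the largest number of faces that see one node. For the SBP-$\Gamma$ operators of [1] this number is $d$. A related counting of corner nodes appears in [18] for tensor-product grids.

A polynomial operator may have nodes seen by all $d+1$ faces. For constant coefficients one face can still be removed from the count, because the flux has degree only $p-1$.

**Theorem 3.** *Take a polynomial operator on simplices, and let*
$$\eta_*=\max_{0\ne q\in\mathbb P_{p-1}}\frac{\sum_{i=0}^d\beta_i(q)}{\|q\|^2}.$$

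*(a) BR2 is stable for all piecewise constant coefficients if $\sum_{\gamma\ni v}\alpha_{\gamma\kappa}\le1$ at every vertex $v$ of every element.*

*(b) With parameter $\eta$, each of the following is equivalent to $\eta\ge\eta_*$:*

- *stability on all meshes for all piecewise constant coefficients;*
- *stability on all meshes for the Laplacian;*
- *stability for all piecewise constant coefficients on one given mesh that has an interior element.*

*(c) We have $\eta_*\le d$. For the DG operator,*
$$
d\Bigl(\frac p{p+d}\Bigr)^2\le\eta_*<d .
$$
*In particular, the DG form of BR2 is stable on all simplicial meshes at all degrees if and only if $\eta\ge d$.*

*Proof.* The components $w_c$ of $w=\Lambda^{1/2}\nabla\Pi u$ belong to $\mathbb P_{p-1}$, and $u^T\mathsf M_\kappa u=|\kappa|\sum_c\|w_c\|^2$. Since $n_\gamma\cdot\sigma=(\Lambda^{1/2}n_\gamma)\cdot w$, formula (7) and the Cauchy–Schwarz inequality give $\Phi_\gamma(u)\le|\kappa|\alpha_{\gamma\kappa}\sum_c\beta_\gamma(w_c)$. Thus (5) follows from
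$$
\sum_\gamma\alpha_{\gamma\kappa}\beta_\gamma(q)\le\|q\|^2\qquad\text{for all }q\in\mathbb P_{p-1}.\tag{9}
$$
This proves sufficiency in (b), and Lemma 1 proves necessity in the first two cases. In the third case, apply Theorem 1(b) with $\Lambda=\xi\xi^T$, where $\xi$ is parallel to no face. Then (5) becomes (9) with $q=\xi\cdot\nabla\Pi u$, which is an arbitrary element of $\mathbb P_{p-1}$.

For $q\in\mathbb P_{p-1}$, the polynomial $(1-\zeta_\gamma)q$ lies in $\mathbb P_p$ and equals $q$ on $\gamma$. Therefore
$$
\beta_\gamma(q)\le\|(1-\zeta_\gamma)q\|^2 .
$$
The function $\sum_\gamma\alpha_{\gamma\kappa}(1-\zeta_\gamma)^2$ is convex, and its value at a vertex $v$ is $\sum_{\gamma\ni v}\alpha_{\gamma\kappa}$. Under the hypothesis of (a) it is at most one on $\kappa$, so (9) holds. Taking $\alpha_{\gamma\kappa}=1/d$ gives $\eta_*\le d$. For the DG operator the norms are exact integrals, and $\sum_i(1-\zeta_i)^2=d-1+\sum_i\zeta_i^2<d$ away from the vertices. Hence $\eta_*<d$.

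For the lower bound, fix the vertex $v$ where $\zeta_0=1$, and let $E_k=\max_{q\in\mathbb P_k}q(v)^2/\|q\|^2$ for $k\le p$. Averaging over the level sets of $t=1-\zeta_0$ preserves $\mathbb P_k$ and the value at $v$, and does not increase the norm. Expansion in the Jacobi polynomials for the weight $d\,t^{d-1}$ therefore gives
$$
E_k=\sum_{n=0}^k\frac{2n+d}d\binom{n+d-1}n^2=\binom{k+d}d^2,
$$
where the sum telescopes. Let $q$ attain $E_{p-1}$, and let $\gamma$ be one of the $d$ faces containing $v$. If $\mathsf R_{\gamma\kappa}r=\mathsf R_{\gamma\kappa}q$, then $\Pi r=q$ on $\gamma$, because the face cubature integrates $(\Pi r-q)^2$ exactly. Hence $\|r\|^2\ge\|\Pi r\|^2\ge q(v)^2/E_p$. It follows that $\eta_*\ge dE_{p-1}/E_p=dp^2/(p+d)^2$. ∎

### 4.3 The symmetric interior penalty method (SIPG)

**Theorem 4.** *Consider SIPG with the perimeter rule ($m=2$) or the face rule ($m=d+1$).*

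*(a) For any operator, the scheme is stable on all simplicial meshes for all variable coefficients if and only if $\rho\ge\rho_m(\mathbb R^N)$.*

*(b) For a polynomial operator, the scheme is stable on all simplicial meshes for all piecewise constant coefficients if and only if $\rho\ge\mu^{(m)}_{p-1,d}$.*

*(c) If $\rho<\mu^{(m)}_{p-1,d}$, then for every operator of degree $p$ there is a mesh on which the scheme for the Laplacian has an exponentially growing solution.*

*Proof.* The areas and normals of a simplex satisfy $\sum_{i}|F_i|n_i=0$, so no face has more than half the surface area. For either rule, the vector $(\theta_0,\dots,\theta_d)$ therefore lies in $[0,1]^{d+1}$ and has sum $m$. It is thus a convex combination of indicator vectors of $m$-element sets, and
$$
\sum_{i=0}^d\theta_ib_i(\phi)\le\rho_m(V)\|\phi\|^2\qquad\text{for all }\phi\in V.\tag{10}
$$
The components $\sigma_c$ of the flux lie in $V=\mathbb R^N$ in case (a) and in $V=\mathbb P_{p-1}$ in case (b). Moreover,
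$$b_\gamma(n_\gamma\cdot\sigma)\le\sum_cb_\gamma(\sigma_c),\qquad|\kappa|\sum_c\|\sigma_c\|^2\le\lambda_\kappa u^T\mathsf M_\kappa u .$$
By (6) and (10), condition (5) holds when $\rho\ge\rho_m(V)$. This proves sufficiency. Lemma 1 gives (c) and the necessity in (b).

For the necessity in (a), embed a simplex $\kappa$ as an interior element of some mesh. Then (5) holds on $\kappa$ by Theorem 1(b). Given $\phi\in\mathbb R^N$, take the tensor $\xi_i\xi_i^T$ at node $i$, where $\xi_i=e_d+t\phi_ie_1$, and let $u$ hold the values of $x_1/t$. Then $u^T\mathsf M_\kappa u=|\kappa|\,\|\phi\|^2$. As $t\to0$ we have $\sigma\to\phi e_d$ and $\lambda_\kappa\to1$, so
$$
\sum_\gamma\theta_\gamma(n_\gamma\cdot e_d)^2b_\gamma(\phi)\le\rho\|\phi\|^2 .
$$
Let $\kappa$ be the wedge if $m=2$ and the cap if $m=d+1$, and let $\varepsilon\to0$. Any $m$ reference faces can be mapped to the broad faces, so $\rho\ge\rho_m(\mathbb R^N)$. ∎

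## 5 Evaluation of the trace constants

In this section the simplex and its faces carry Lebesgue measure in barycentric coordinates, with total masses $1/d!$ and $1/(d-1)!$. Thus $\mu^{(m)}_{k,d}$ is the maximum of $\sum_{i\in I}\int_{F_i}q^2\big/\int q^2$ over $q\in\mathbb P_k$, for any set $I$ of $m$ faces.

### 5.1 Two faces

**Theorem 5.** *For $k\ge0$ and $d\ge2$, let $\mathsf Y$ be the nonnegative lower bidiagonal matrix, indexed by $0,\dots,k$, with*
$$
\mathsf Y_{ll}^2=\frac{(l+1+(-1)^l)(k+l+2)(k+l+d)}{2(2l+1)},\qquad
\mathsf Y_{l+1,l}^2=\frac{(l+1+(-1)^l)(k-l)(k-l+d-2)}{2(2l+3)} .
$$
*Then $\mu^{(2)}_{k,d}=\|\mathsf Y\|_2^2$.*

*Proof.* **Step 1: separation of variables.** Put
$$\zeta_0=t(1+w)/2,\qquad\zeta_1=t(1-w)/2,\qquad(\zeta_2,\dots,\zeta_d)=(1-t)y,$$
where $y$ lies in a $(d-2)$-simplex, which is a point if $d=2$. The volume element is $\frac12t(1-t)^{d-2}\,dt\,dw\,dy$. The faces $F_0,F_1$ are $w=\mp1$, with element $(1-t)^{d-2}\,dt\,dy$. Writing $q$ as a homogeneous polynomial of degree $k$ in $\zeta$, we see that $\mathbb P_k$ is the direct sum of the spaces of functions
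$$
q=(1-t)^r\Psi(y)\sum_{i=0}^nP_i(w)g_i(t),\qquad n=k-r,\qquad g_i\in t^i\mathbb P_{n-i}.
$$
Here $P_i$ is the Legendre polynomial, and $\Psi$ runs through a graded orthonormal polynomial basis in $y$, with $r=\deg\Psi\le k$. These spaces are orthogonal in the volume and on both faces, so we may fix $\Psi$.

Put $s=d-2+2r$ and $|g|_b^2=\int_0^1g^2t^b(1-t)^s\,dt$ for $b=0,1$. Let $g^+$ and $g^-$ be the sums of the $g_i$ over even and odd $i$. Then
$$
\int q^2=\sum_i\frac{|g_i|_1^2}{2i+1},\qquad\int_{F_0}q^2+\int_{F_1}q^2=2|g^+|_0^2+2|g^-|_0^2 .\tag{11}
$$

**Step 2: two bases.** We use polynomials of the kind studied by Chelyshkov [19],
$$
f_l^b(t)=t^lP_{n-l}^{(2l+1+b,\,s)}(1-2t),\qquad0\le l\le n .
$$
By Jacobi orthogonality, $f_l^b$ is orthogonal to $t^{l+1}\mathbb P_{n-l-1}$ for $|\cdot|_b$. Hence $f_i^b,\dots,f_n^b$ is an orthogonal basis of $t^i\mathbb P_{n-i}$. In the integral $|f_l^b|_b^2$, orthogonality lets us replace one Jacobi factor by its value $\binom{n+l+1+b}{n-l}$ at $t=0$. Rodrigues' formula and integration by parts turn the remaining integral into the beta integral $B(2l+1+b,\,n-l+s+1)$. Thus
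$$
|f_l^b|_b^2=\frac{(n+l+1+b)!\,(n-l+s)!}{(2l+1+b)\,(n-l)!\,(n+l+s+1+b)!}.
$$

For $|\cdot|_0$, the polynomial $f_l^1$ is orthogonal to $t^{l+2}\mathbb P_{n-l-2}$. It is therefore a combination of $f_l^0$ and $f_{l+1}^0$. Comparing the coefficients of $t^l$ and the values at $t=1$ gives
$$
f_l^1=\frac{n+l+2}{2l+2}f_l^0+\frac{n-l+s}{2l+2}f_{l+1}^0,\qquad f_{n+1}^0=0 .
$$
After both bases are normalized, the change of coordinates is the nonnegative bidiagonal matrix $\mathsf L$ with
$$
\mathsf L_{ll}^2=\frac{(n+l+2)(n+l+s+2)}{(2l+1)(2l+2)},\qquad
\mathsf L_{l+1,l}^2=\frac{(n-l)(n-l+s)}{(2l+2)(2l+3)} .\tag{12}
$$

**Step 3: reduction to matrices.** Let $x_{il}$, $l\ge i$, be the coordinates of $g_i$ in the normalized basis $f^1$, and let $x^\pm$ be those of $g^\pm$. By Cauchy–Schwarz, the minimum of $\sum x_{il}^2/(2i+1)$ for given $x^\pm$ is $2\sum_{\pm,l}(x_l^\pm)^2/\omega_l^\pm$, where
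$$
\omega_l^\pm=2\sum_{i\le l,\ (-1)^i=\pm1}(2i+1)=(l+1)^2\pm(-1)^l(l+1).
$$
The term with $\omega_0^-=0$ is omitted, since $x_0^-=0$. The face sum in (11) is $2|\mathsf Lx^+|^2+2|\mathsf Lx^-|^2$. The best constant for this $\Psi$ is therefore the larger of the top eigenvalues of
$$\mathsf K_\pm=\mathsf L\operatorname{diag}(\omega^\pm)\mathsf L^T .$$

The numerators in (12) are $(k+l+2-r)(k+l+d+r)$ and $(k-l-r)(k-l+d-2+r)$. They decrease with $r$, as does the size of the matrix. The spectral radius of a nonnegative matrix is monotone in its entries, so we may take $r=0$. Then $\mathsf K_+=\mathsf Y\mathsf Y^T$.

**Step 4: the even part dominates.** If $k=0$ then $\mathsf K_-=0$, so let $k\ge1$ and put $k'=k+d-2$. Write $\mathsf K_\pm=\mathsf K_0\pm\mathsf K_1$, where $\mathsf K_0=\mathsf L\operatorname{diag}((l+1)^2)\mathsf L^T$. Step 3 applied to a single face produces $\mathsf K_0$, so $\lambda_{\max}(\mathsf K_0)\le(k+1)(k+d)$ by (3). For $l\ge1$, formula (12) gives
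$$
(\mathsf K_1)_{ll}=(-1)^l\frac{2k+d+1}2,\qquad(\mathsf K_1)_{l,l+1}=(-1)^lh_l,
$$
where
$$
h_l^2=\frac{[(k+1)^2-(l+1)^2]\,[(k'+1)^2-(l+1)^2]}{4(2l+1)(2l+3)} .
$$
The numbers $h_l\ge0$ decrease with $l$. Since $(x+1)^2-4\le\frac43x^2$ for all $x$, we have $h_1\le kk'/3$.

The matrix $\mathsf K_-$ is nonnegative and its row $0$ vanishes. It thus has a unit top eigenvector $x\ge0$ with $x_0=0$. The pairs $(l,l+1)$ with $l$ odd are disjoint, so
$$
\lambda_{\max}(\mathsf K_-)\le(k+1)(k+d)+\frac{2k+d+1}2+2\sum_{l\text{ odd}}h_lx_lx_{l+1}\le(k+2)(k+d)+\frac{kk'}3 .
$$
The right side equals $\mathsf Y_{00}^2+\mathsf Y_{10}^2$, which is at most $\|\mathsf Y\|_2^2$. ∎

*Remark 4.* The argument for (10) now gives, on every simplex $\kappa$,
$$
\|q\|_{L^2(\partial\kappa)}^2\le\frac{\|\mathsf Y\|_2^2}{2d}\,\frac{|\partial\kappa|}{|\kappa|}\,\|q\|_{L^2(\kappa)}^2,\qquad q\in\mathbb P_k .
$$
The wedges show that no smaller constant is valid for all simplices.

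### 5.2 Any number of faces

The behavior at high degree is governed by a continuous problem. Let $\Delta_n=\{a\in[0,\infty)^n:\sum a_i\le1\}$. For $f$ on $[0,\infty)^n$ and $m\le n$, put
$$
\mathcal E_m(f)=\sum_{i=1}^m\int\Bigl(\int f\,da_i\Bigr)^2\prod_{j\ne i}da_j,\qquad
c_m=\sup_{0\ne f\in L^2(\Delta_m)}\frac{\mathcal E_m(f)}{\int f^2}.
$$
Freezing the last $n-m$ variables and rescaling gives
$$
\mathcal E_m(f)\le Lc_m\int f^2\qquad\text{if }f\text{ is supported in }L\Delta_n .\tag{13}
$$
Concentrating those variables near zero shows that (13) is sharp for every $n\ge m$.

**Lemma 2.** *The constant $c_2=1.3859\ldots$ is the unique root $c>1$ of*
$$\ln\frac c{c-1}+\frac1c=2 .$$
*Moreover, $c_m\le m\ln m/(m-1)$ for $m\ge2$, $c_3\ge8/5$, and $c_m/\ln m\to1$ as $m\to\infty$.*

*Proof.* The left side of the equation decreases from $\infty$ to $0$, so there is a unique root $c$. Define
$$
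G(b)=2c-1-(c-b)\ln\frac{c-b}{c-1+b},\qquad g(b)=G'(b)=\frac{2c-1}{c-1+b}+\ln\frac{c-b}{c-1+b}.
$$
Then $G(0)=0$ and $G(1-b)=(c-1+b)g(b)$. In particular $g(1)=0$. Since $g$ decreases, $f_*=g(a_1)+g(a_2)$ is positive on $\Delta_2$. Its integral over a fiber of $\Delta_2$ is
$$\int f_*\,da_1=G(1-a_2)+(1-a_2)g(a_2)=cg(a_2),$$
so $\int f_*\,da_1+\int f_*\,da_2=cf_*$. We now use the Schur test. Integrating $(\int f\,da_i)^2\le\int f_*\,da_i\int f^2/f_*\,da_i$ and summing over $i$ gives $\mathcal E_2(f)\le c\int f^2$. Equality holds for $f=f_*$.

For general $m$, put $a_0=1-\sum_{i=1}^ma_i$ and $w_i=a_i+a_0/m$. Then $\sum_{i=1}^mw_i=1$. Along a fiber in direction $i$ the sum $a_i+a_0$ is constant, and $\int da_i/w_i=m\ln m/(m-1)$. The inequality $(\int f\,da_i)^2\le\int w_i^{-1}da_i\int w_if^2da_i$ gives the upper bound.

For $m=3$, the function $f=\sqrt{a_0}$ has $\mathcal E_3(f)=1/15$ and $\int f^2=1/24$. Hence $c_3\ge8/5$.

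Finally, fix $0<\delta<\frac12$ and put $\varepsilon=(1-2\delta)/(m\ln m)$. Let $\psi(a)=1/(a+\varepsilon)$ on $[0,\delta]$ and zero elsewhere, and let $f$ be the restriction of $\prod_i\psi(a_i)$ to $\Delta_m$. As $m\to\infty$, we have $\int\psi\sim\int a\psi^2\sim\ln m$, $\int\psi^2\sim1/\varepsilon$ and $\int a^2\psi^2\le1$. A sum of $m-1$ independent variables with density proportional to $\psi^2$ therefore has mean $1-2\delta+o(1)$ and variance $o(1)$. It is at most $1-\delta$ with probability $1-o(1)$, and in that case the remaining fiber contains $[0,\delta]$. Hence
$$c_m\ge(1-o(1))\,m\frac{(\int\psi)^2}{\int\psi^2}\sim(1-2\delta)\ln m .$$
Let $\delta\to0$. ∎

Let $j_s$ be the first positive zero of the Bessel function $J_s$. We use three classical facts [20, 21].

- As $s\to\infty$, $j_s/s\to1$.
- If $x_M$ is the smallest zero of the Laguerre polynomial $L^{(s)}_{M+1}$, then $Mx_M\to j_s^2/4$ as $M\to\infty$.
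- The Hankel transform $f\mapsto\int_0^\infty f(a)J_0(2\sqrt{ax})\,da$ is unitary on $L^2(0,\infty)$.

**Theorem 6.** *For $1\le m\le d$ and all $k\ge0$,*
$$
\mu^{(m)}_{k,d}\le\tfrac14c_m\,j_{2k+d-1}^2,\qquad\mu^{(d)}_{k,d}\le\mu^{(d+1)}_{k,d}\le\mu^{(d)}_{k,d+1}.\tag{14}
$$
*For $1\le m\le d+1$,*
$$
\lim_{k\to\infty}\frac{\mu^{(m)}_{k,d}}{k^2}=c_{\min(m,d)} .
$$

*Proof.* **Step 1: the Bessel bound.** Extend $q\in\mathbb P_k$ to a homogeneous polynomial $Q$ of degree $k$ on $[0,\infty)^{d+1}$, and number the variables so that the chosen faces are $x_1=0,\dots,x_m=0$. Put $t=\sum x_i$, $s=2k+d-1$, and
$$\varphi(t)=\frac{L^{(s)}_{M+1}(t)}{t-x_M},\qquad F=Q\,\varphi(t).$$
Expand $F=\sum_{|\alpha|\le k+M}f_\alpha\prod_iL_{\alpha_i}(x_i)$ in ordinary Laguerre polynomials. These are orthonormal for the weight $e^{-x}$ and equal one at $x=0$. Let $f$ be the step function equal to $f_\alpha$ on $\alpha+[0,1)^{d+1}$. Then
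$$
\int F^2e^{-t}=\int f^2,\qquad\sum_{i=1}^m\int_{x_i=0}F^2e^{-t}=\mathcal E_m(f),
$$
and $f$ is supported in $(k+M+d+1)\Delta_{d+1}$. By (13) and homogeneity,
$$
\Bigl(\int_0^\infty t^s\varphi^2e^{-t}dt\Bigr)\sum_{i=1}^m\int_{F_i}q^2\le c_m(k+M+d+1)\Bigl(\int_0^\infty t^{s+1}\varphi^2e^{-t}dt\Bigr)\int q^2 .
$$
Since $\deg\varphi=M$, orthogonality gives $\int t^s(t-x_M)\varphi^2e^{-t}dt=0$. Therefore $\mu^{(m)}_{k,d}\le c_m(k+M+d+1)x_M$. Letting $M\to\infty$ proves the first inequality in (14).

**Step 2: removing one face.** Clearly $\mu^{(d)}_{k,d}\le\mu^{(d+1)}_{k,d}$. Fix $l$ and substitute $\zeta_l=\zeta_l'+\zeta_l''$ in $q$. This gives a polynomial of degree at most $k$ on a $(d+1)$-simplex. Integrating out the splitting produces the weight $\zeta_l$, so
$$
\sum_{i\ne l}\int_{F_i}\zeta_lq^2\le\mu^{(d)}_{k,d+1}\int\zeta_lq^2 .
$$
The term $i=l$ may be added on the left, because $\zeta_l$ vanishes on $F_l$. Summing over $l$ and using $\sum_l\zeta_l=1$ completes the proof of (14).

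**Step 3: the lower bound.** By (14), it remains to show that $\liminf_k\mu^{(m)}_{k,d}/k^2\ge c_m$ for $m\le d$. Take $0\ne f\in L^2(\Delta_d)$ and put
$$
F(x)=\int f(a)\prod_{i=1}^dJ_0(2\sqrt{a_ix_i})\,da .
$$
By unitarity and $J_0(0)=1$, we have $\int F^2=\int f^2$ and $\sum_{i\le m}\int_{x_i=0}F^2=\mathcal E_m(f)$.

Fix $0<\tau<1$ and let $L=\tau^2k^2$. The product of Bessel functions is the average of $\cos W$ over independent uniform angles $\vartheta_i$, where $W=2\sum_i\sqrt{a_ix_i}\cos\vartheta_i$. For $a\in\Delta_d$ and $x\in L\Delta_d$ we have $|W|\le2\tau k$.

Choose $h>0$ with $\tau\sinh h<h$. On the Bernstein ellipse of parameter $e^h$, the function $\cos(2\tau kw)$ is bounded by $e^{2\tau k\sinh h}$. Its Chebyshev truncation of degree $2k$ therefore has error $O(e^{-2k(h-\tau\sinh h)})$ on $[-1,1]$. Replace $\cos W$ by this polynomial in the formula for $F$. The angular average removes all odd powers of each $\sqrt{x_i}$. We obtain $F_k\in\mathbb P_k$ such that $F_k-F$ is exponentially small in $k$, uniformly on $L\Delta_d$.

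Put $q_k(\zeta)=F_k(L\zeta_1,\dots,L\zeta_d)$. The measures of $L\Delta_d$ and its faces grow only polynomially in $k$, so
$$
\frac{\sum_{i=1}^m\int_{F_i}q_k^2}{L\int q_k^2}\longrightarrow\frac{\mathcal E_m(f)}{\int f^2}.
$$
Take the supremum over $f$ and let $\tau\to1$. ∎

## 6 Numerical values

Table 1 lists the constant $\rho$ in the perimeter rule for piecewise constant coefficients. The sharp values are $\mu^{(2)}_{p-1,d}$, evaluated from Theorem 5. For example, $\mu^{(2)}_{1,2}=6+2\sqrt3$ and $\mu^{(2)}_{1,3}=8+2\sqrt6$. The face-by-face value $2p(p+d-1)$ results from applying (3) to a flux of degree $p-1$. The value $2(p+1)(p+d)$ is that of [1] for the DG operator.

**Table 1.** The constant $\rho$ in the perimeter rule.

| $p$ | sharp, $d=2$ | face by face | [1] | sharp, $d=3$ | face by face | [1] |
|---|---|---|---|---|---|---|
| 1 | 4 | 4 | 12 | 6 | 6 | 16 |
| 2 | 9.46 | 12 | 24 | 12.90 | 16 | 30 |
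| 3 | 17.76 | 24 | 40 | 22.59 | 30 | 48 |
| 4 | 28.84 | 40 | 60 | 35.06 | 48 | 70 |
| 5 | 42.69 | 60 | 84 | 50.31 | 70 | 96 |

For the DG operator with variable coefficients, the sharp value at degree $p$ is the one listed for $p+1$. By (14), the two sharp columns also enclose the threshold of the face rule on triangles. At $p=5$ that threshold lies between $42.69$ and $50.31$, compared with $90$ face by face and $126$ from [1].

As $p\to\infty$, the ratio of the sharp penalty to the face-by-face penalty tends to:

- $c_2/2\approx0.693$ for the perimeter rule, in every dimension;
- $c_2/3\approx0.462$ for the face rule on triangles;
- $c_3/4\in[0.400,\,0.412]$ for the face rule on tetrahedra.

## 7 Summary and conclusions

Treating the faces of an element together turns the sufficient conditions of [1] into a characterization of stability for all coefficients. On simplicial meshes, it reduces the exact BR2 and SIPG thresholds to constants of the reference element. For polynomial operators, the Laplacian already requires the full constant-coefficient thresholds.

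The sharp degree-independent parameter of the DG form of BR2 is $d$. The sharp SIPG constant for area weights is given by an explicit bidiagonal matrix in every degree and dimension. For equal weights, the factor $d+1$ is replaced at high degree by $c_d$, which grows only logarithmically with $d$.

We have no closed form for $\eta_*$ or $\mu^{(d+1)}_{k,d}$ at a general fixed degree. Each is the largest eigenvalue of one reference matrix, and our bounds determine both to leading order for the DG operator. The exact value of $c_d$ for $d\ge3$ also remains open.

## References

1. J. Yan, J. Crean, J. E. Hicken, Interior penalties for summation-by-parts discretizations of linear second-order differential equations, J. Sci. Comput. 75 (2018). Numbering follows arXiv:1612.08106 (December 2016).
2. J. E. Hicken, D. C. Del Rey Fernández, D. W. Zingg, Multidimensional summation-by-parts operators: general theory and application to simplex elements, SIAM J. Sci. Comput. 38 (2016).
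3. Z. A. Worku, D. W. Zingg, Simultaneous approximation terms and functional accuracy for diffusion problems discretized with multidimensional summation-by-parts operators, arXiv:2012.07812.
4. D. N. Arnold, F. Brezzi, B. Cockburn, L. D. Marini, Unified analysis of discontinuous Galerkin methods for elliptic problems, SIAM J. Numer. Anal. 39 (2002).
5. D. A. Di Pietro, A. Ern, *Mathematical Aspects of Discontinuous Galerkin Methods*, Springer, 2012.
6. M. Corti, S. Gómez, On the compact discontinuous Galerkin method for polytopal meshes, arXiv:2601.07757.
7. T. Warburton, J. S. Hesthaven, On the constants in $hp$-finite element trace inverse inequalities, Comput. Methods Appl. Mech. Engrg. 192 (2003).
8. K. Shahbazi, An explicit expression for the penalty parameter of the interior penalty method, J. Comput. Phys. 205 (2005).
9. Y. Epshteyn, B. Rivière, Estimation of penalty parameters for symmetric interior penalty Galerkin methods, J. Comput. Appl. Math. 206 (2007).
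10. Z. Dong, E. H. Georgoulis, Robust interior penalty discontinuous Galerkin methods, arXiv:2108.02642.
11. Z. Dong, T. Wadhawan, A note on the constants in inverse trace inequalities for polynomials orthogonal to lower-order subspaces, arXiv:2512.14570.
12. C. Lehrenfeld, G. Lube, P. W. Schroeder, A natural decomposition of viscous dissipation in DG methods for turbulent incompressible flows, arXiv:1811.12769.
13. Q. Deng, A. Ern, SoftFEM: revisiting the spectral finite element approximation of second-order elliptic operators, arXiv:2011.06953.
14. S. Geevers, J. J. W. van der Vegt, Sharp penalty term and time step bounds for the interior penalty discontinuous Galerkin method for linear hyperbolic problems, arXiv:1706.02977.
15. A. Owens, J. Kópházi, M. Eaton, Optimal trace inequality constants for interior penalty discontinuous Galerkin discretisations of elliptic operators using arbitrary elements with non-constant Jacobians, J. Comput. Phys. 350 (2017).
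16. S. Quaegebeur, S. Nadarajah, Stability of energy stable flux reconstruction for the diffusion problem using the interior penalty and Bassi and Rebay II numerical fluxes for linear triangular elements, arXiv:1805.04857.
17. J. Chan, On discretely entropy conservative and entropy stable discontinuous Galerkin methods, J. Comput. Phys. 362 (2018).
18. M. Almquist, E. M. Dunham, Non-stiff narrow-stencil finite difference approximations of the Laplacian on curvilinear multiblock grids, arXiv:1907.08737.
19. V. S. Chelyshkov, Alternative orthogonal polynomials and quadratures, Electron. Trans. Numer. Anal. 25 (2006).
20. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
21. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
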